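\documentclass[12pt]{amsart}
\usepackage[textwidth=16cm, textheight=22cm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\Digr}{\mathcal{D}}
\newcommand{\crit}{\mathcal{C}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\Attr}{\operatorname{Attr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Idempotent powers and attraction cones in max algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The attraction cone of a matrix $A$ in max algebra collects the vectors
$x$ whose orbit $A^k\otimes x$ is eventually constant. For an irreducible
visualized matrix, Sergeev described this cone by a concise system of
equations, with coefficients taken from the Kleene star of the core matrix.
His derivation passes through the spectral projector and the circulant
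structure of the periodic powers.

We give a short proof from first principles. The only fact about
periodicity that it needs is that a power $A^r$ is idempotent. The
coefficients turn out to be column maxima of blocks of $A^r$, and a vector
fixed by $A^r$ is fixed by $A$ precisely when it is constant on each
component of the critical graph. The system follows at once.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{max algebra} one computes with the nonnegative reals $\Rp$, taking
$a\oplus b:=\max(a,b)$ as the sum and keeping the usual product. Matrices are
added entrywise and multiplied by the rule
$(A\otimes B)_{ik}=\bigoplus_j a_{ij}b_{jk}$. All powers
$A^s=(a_{ik}^{(s)})$ below refer to this product. Taking logarithms gives the
equivalent \emph{max-plus} notation, which we reserve for the final example.

The long-term behaviour of the powers is governed by the maximum cycle
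geometric mean $\lambda(A)$ and by the \emph{critical graph} $\crit(A)$ formed
by the cycles that attain it. If $A$ is irreducible and $\lambda(A)=1$, the
\emph{cyclicity theorem} \cite{BCOQ,But} provides a transient $T(A)\geq 1$
such that
\begin{equation}
\label{e:cyc}
A^{s+\gamma}=A^s\quad\text{for all } s\geq T(A),
\end{equation}
where $\gamma$ is the cyclicity of $\crit(A)$. An individual orbit may have a
shorter period. The \emph{attraction cone} $\Attr(A,t)$ is the set of all
$x\in\Rp^n$ such that $A^s\otimes x=A^{s+t}\otimes x$ for some $s$.

Thus $\Attr(A,1)$ is given by $A^r\otimes x=A^{r+1}\otimes x$ for large $r$.
The main result of Sergeev \cite[Theorem 6.2]{Ser} replaces this system by a
much sparser one, made of one chain of equations for each component of
$\crit(A)$. His proof first determines the structure of the periodic powers.
It identifies $A^r$ with a spectral projector, expresses the non-critical
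rows through the critical ones, and shows that multiplication by $A$ permutes
the critical rows and columns. It then passes to reduced matrices, proves
that their blocks are rectangular circulants, and cancels terms. Later
treatments are \cite[Chapter 8]{But} and \cite{Ser-11}; see \cite{PS} for an
application. Our comparisons and statement numbers refer to the preprint
\cite{Ser}.

We prove the same theorem without this structure theory. Two observations
make it unnecessary. First, an optimal path can be continued inside a
critical component at either end. This locates the coefficients of the system
in every column of $A^r$, which was the task of the circulants. Second, one
can argue with the single vector $y=A^r\otimes x$ instead of the rows of
$A^r$. Then a maximum principle does the work of the projector and of the
relations between rows. The proofs quote no results from max algebra. They
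use \eqref{e:cyc} only in the form $A^{2r}=A^r$, which we take as the
hypothesis, and they do not need irreducibility.

Section~\ref{s:prel} fixes the terminology. Section~\ref{s:idem} establishes
three properties of an idempotent power, Propositions
\ref{p:column}--\ref{p:fixed}. The system for the attraction cone is obtained
in Section~\ref{s:attr}, see Theorem~\ref{t:main}, and is illustrated in
Section~\ref{s:ex}.

Several ingredients have a history. The core matrix and the lifting of its
paths come from \cite[Theorem 5.1]{Ser}. Adjusting the length of a path by
critical cycles is a standard device, used for instance by Sergeev and
Schneider \cite[Theorem 3.3]{SS}, and Proposition~\ref{p:class} is a form of
the classical description of Boolean powers \cite{BR}. The proof of
Proposition~\ref{p:fixed} adapts the saturation graph argument of max-plus
spectral theory \cite{BCOQ}; Akian and Gaubert \cite{AG} developed the
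corresponding maximum principle for convex monotone maps. The last step in
the proof of Theorem~\ref{t:main} is a version of the chain cancellation that
\cite{Ser} attributes to Dokka.

\section{Visualized matrices and cyclic classes}
\label{s:prel}

\subsection{Paths and visualization}
The digraph $\Digr(A)$ of $A\in\Rp^{n\times n}$ has nodes $1,\ldots,n$ and an
edge $(i,j)$ of weight $a_{ij}$ whenever $a_{ij}>0$. Paths may repeat nodes
and edges. The \emph{length} of a path is its number of edges, and its
\emph{weight} is the product of their weights, so a path of length $0$ has
weight $1$. A \emph{cycle} is a closed path of positive length. The entry
$a_{ik}^{(s)}$ is the greatest weight of a path of length $s$ from $i$ to $k$.
Here and below, a maximum over the empty set is $0$.

The number $\lambda(A)$ is the maximum of $w^{1/\ell}$ over all cycles, where
$w$ is the weight and $\ell$ the length. The cycles attaining it, with their
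nodes and edges, are \emph{critical}, and they make up $\crit(A)$. A path is
critical if all its edges are.

The matrix $A$ is \emph{visualized} if $\lambda(A)=1$, all entries are at most
$1$, and all critical edges have weight $1$. Every matrix with $\lambda(A)=1$
can be brought to this form by a diagonal similarity \cite{SSB}.
\emph{From now on $A$ is visualized.} In particular, a cycle is critical if and
only if its weight is $1$.

\subsection{Cyclic classes}
Since each of its edges lies on a cycle, $\crit(A)$ is a disjoint union of
strongly connected components $\crit_1,\ldots,\crit_{n_c}$. Write $N_\mu$ for
the node set of $\crit_\mu$ and $\gamma_\mu$ for the g.c.d. of the lengths of
its cycles. The \emph{cyclicity} $\gamma$ is the l.c.m. of the $\gamma_\mu$.

For $i\in N_\mu$, the \emph{cyclic class} $[i]$ consists of the nodes reached
from $i$ by a critical path of length divisible by $\gamma_\mu$. These classes
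partition $N_\mu$. We write $[i]\to_1[j]$ if a critical path from $i$ to $j$
has length congruent to $1$ modulo $\gamma_\mu$. This relation holds for every
critical edge $(i,j)$, and it never links different components.

\subsection{Core matrix}
Regard each non-critical node as a further one-element set $N_\nu$, with
$\nu>n_c$, and let $\nu(k)$ be the index of the set containing the node $k$.
Any two nodes of the same set $N_\nu$ are joined by a path of weight $1$,
possibly of length $0$. The \emph{core matrix} $A^{\Core}=(\alpha_{\mu\nu})$
has entries
\[
\alpha_{\mu\nu}=\max\{a_{ij}\mid i\in N_\mu,\ j\in N_\nu\}.
\]
The entry $\alpha^*_{\mu\nu}$ of its \emph{Kleene star} is the greatest weight
of a path from $\mu$ to $\nu$ in $\Digr(A^{\Core})$. As all weights are at
most $1$, this maximum exists and $\alpha^*_{\mu\mu}=1$.

\section{Properties of idempotent powers}
\label{s:idem}

Throughout this section, $r$ is a positive multiple of $\gamma$ such that
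$A^{2r}=A^r$, and $P=(p_{ik}):=A^r$. Then $P=A^r=A^{2r}=A^{3r}=\cdots$, and
therefore
\begin{equation}
\label{e:paths}
p_{ik}\geq \text{the weight of any path from $i$ to $k$ of length
$r,2r,3r,\ldots$}
\end{equation}

\subsection{Critical rows}
We first find the greatest entry of each column within a critical component.

\begin{proposition}
\label{p:column}
For every $\mu\leq n_c$ and every node $k$,
\[
\max_{i\in N_\mu}p_{ik}=\alpha^*_{\mu\nu(k)}.
\]
\end{proposition}

\begin{proof}
Replacing each node $l$ of a path in $\Digr(A)$ by $\nu(l)$ gives a path in
$\Digr(A^{\Core})$ of at least the same weight. This proves ``$\leq$''.

For ``$\geq$'', assume $\alpha^*_{\mu\nu(k)}>0$ and take a path of this weight
from $\mu$ to $\nu(k)$. Replace each of its edges by an edge of $\Digr(A)$
that has the same weight and joins the corresponding sets. Paths of weight
$1$ inside the sets link these edges into a path that starts in $N_\mu$ and
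ends at $k$. Now extend this path backwards along a critical cycle through its
first node, one edge at a time, until the length is a positive multiple of
$r$. It still starts in $N_\mu$ and has weight $\alpha^*_{\mu\nu(k)}$, so
\eqref{e:paths} applies.
\end{proof}

When $k\in N_\mu$ the maximum is $1$, and it is attained on a cyclic class.

\begin{proposition}
\label{p:class}
Let $\mu\leq n_c$ and $i,k\in N_\mu$. Then $p_{ik}=1$ if and only if
$k\in[i]$.
\end{proposition}

\begin{proof}
If $p_{ik}=1$, some path of length $r$ from $i$ to $k$ has weight $1$. A
critical path from $k$ to $i$ completes it to a cycle of weight $1$, so it is
critical. Since $\gamma_\mu$ divides $r$, we get $k\in[i]$.

If $k\in[i]$, take a critical path from $i$ to $k$ whose length $\ell$ is
divisible by $\gamma_\mu$. After prefixing a cycle of $\crit_\mu$, we may
assume that $\ell>0$ and that the path visits all of $N_\mu$. By B\'ezout's
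identity, $\ell+\sum_j m_j\ell_j\equiv0\pmod r$ for some cycle lengths
$\ell_j$ of $\crit_\mu$ and some integers $m_j$, which we may take in
$\{0,\ldots,r-1\}$. Insert the $j$th cycle $m_j$ times into the path. Then
\eqref{e:paths} gives $p_{ik}=1$.
\end{proof}

\subsection{Periodic vectors}
Among the vectors fixed by $P$, those fixed by $A$ can be recognized from
their critical coordinates.

\begin{proposition}
\label{p:fixed}
Let $P\otimes y=y$. Then $A\otimes y=y$ if and only if $y$ is constant on
$N_\mu$ for each $\mu\leq n_c$.
\end{proposition}

\begin{proof}
Put $u=A\otimes y$. Then $P\otimes u=u$, and $u_i\geq y_j$ for every critical
edge $(i,j)$. If $u=y$, it follows that $y$ does not increase along critical
edges, so it is constant on each component.

Conversely, let $y$ be constant on each component. Then $u_i\geq y_i$ for all
critical $i$, so the set $F=\{k\mid y_k>u_k\}$ contains no critical node. For
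$k\in F$, choose $l$ with $y_k=p_{kl}y_l$. Then
\[
p_{kl}y_l=y_k>u_k\geq p_{kl}u_l,
\]
so $l\in F$. If $F$ were nonempty, repeating this step would eventually
return to some $k\in F$ and give $y_k=wy_k$, where $w$ is the weight of a
cycle of $\Digr(A)$ through $k$. As $y_k>0$, we would have $w=1$, making $k$
critical. Hence $F$ is empty, that is, $y\leq A\otimes y$. Consequently
\[
y\leq A\otimes y\leq A^2\otimes y\leq\cdots\leq A^r\otimes y=y.\qedhere
\]
\end{proof}

\section{Attraction cones}
\label{s:attr}

\subsection{The concise system}
Keep $r$ and $P$ as in Section~\ref{s:idem}. If
$A^s\otimes x=A^{s+1}\otimes x$ for some $s$, the same holds for all larger
$s$, among them multiples of $r$. So $\Attr(A,1)$ is the solution set of
$A^r\otimes x=A^{r+1}\otimes x$.

For distinct $\mu,\nu\leq n_c$ and $i\in N_\mu$, define as in \cite{Ser}
\begin{align*}
M_\nu^{(r)}(i)&=\{k\in N_\nu\mid a_{ik}^{(r)}=\alpha^*_{\mu\nu}\},\\
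K^{(r)}(i)&=\{t\text{ non-critical}\mid a_{it}^{(r)}=\alpha^*_{\mu\nu(t)}\},
\end{align*}
and put
\begin{equation}
\label{e:f}
f_i(x)=\bigoplus_{k\in[i]}x_k\ \oplus
\bigoplus_{\substack{\nu\leq n_c\\ \nu\neq\mu}}\alpha^*_{\mu\nu}
\Biggl(\bigoplus_{k\in M_\nu^{(r)}(i)}x_k\Biggr)\ \oplus
\bigoplus_{t\in K^{(r)}(i)}\alpha^*_{\mu\nu(t)}x_t.
\end{equation}
The form $f_i$ depends only on $[i]$. Indeed, if $[i]=[j]$ then
$p_{ij}=p_{ji}=1$ by Proposition~\ref{p:class}, and $P^2=P$ shows that each of
the rows $i$ and $j$ of $P$ dominates the other.

For an irreducible $A$, every multiple $r\geq T(A)$ of $\gamma$ satisfies
$A^{2r}=A^r$ by \eqref{e:cyc}. The following statement therefore contains
\cite[Theorem 6.2]{Ser}.

\begin{theorem}
\label{t:main}
Let $A\in\Rp^{n\times n}$ be visualized, and let $r$ be a positive multiple of
$\gamma$ with $A^{2r}=A^r$. A vector $x\in\Rp^n$ satisfies
$A^r\otimes x=A^{r+1}\otimes x$ if and only if
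\begin{equation}
\label{e:main}
f_i(x)=f_j(x)\quad\text{for all cyclic classes with }[i]\to_1[j].
\end{equation}
\end{theorem}

\begin{proof}
Put $y=P\otimes x$, so that $P\otimes y=y$. The first system reads
$A\otimes y=y$, and by Proposition~\ref{p:fixed} it says that $y_i$ is constant
on each critical component. System \eqref{e:main} says the same of $f_i(x)$.
We compare the two conditions on a fixed component $\crit_\mu$.

Write $\beta_k=\alpha^*_{\mu\nu(k)}$ and $z=\bigoplus_k\beta_kx_k$. For
$i\in N_\mu$, Proposition~\ref{p:class} and $\alpha^*_{\mu\mu}=1$ let us merge
the three sums in \eqref{e:f}:
\[
f_i(x)=\bigoplus_{k\colon p_{ik}=\beta_k}p_{ik}x_k,
\qquad\text{while}\qquad
y_i=\bigoplus_k p_{ik}x_k.
\]
By Proposition~\ref{p:column}, $f_i(x)\leq y_i\leq z$, and each term
$\beta_kx_k$ occurs in some $f_i(x)$. So both families $(f_i(x))_{i\in N_\mu}$
and $(y_i)_{i\in N_\mu}$ have maximum $z$, and each is constant exactly when
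all its members equal $z$.

It remains to see that $y_i=z$ implies $f_i(x)=z$. This is clear if $z=0$.
Otherwise $0<z=p_{ik}x_k\leq\beta_kx_k\leq z$ for some $k$. Hence
$p_{ik}=\beta_k$, and the term $p_{ik}x_k=z$ occurs in $f_i(x)$.
\end{proof}

\subsection{Other periods}
It is immediate from the definition that $\Attr(A,t)=\Attr(A^t,1)$. The matrix
$A^t$ is visualized, since its entries are at most $1$ and it has a cycle of
weight $1$. It may be reducible even when $A$ is irreducible, but
Theorem~\ref{t:main} allows this. Applied to $A^t$, with any common positive
multiple of $r$ and the cyclicity of $\crit(A^t)$ as the exponent, the theorem
gives a concise system for $\Attr(A,t)$.

\section{Example}
\label{s:ex}

We switch to max-plus notation, with unity $0$ and zero $\eps=-\infty$. The
matrix $A$ below has critical components $N_1=\{1,2\}$ and $N_2=\{3,4\}$, both
cycles of length $2$, and one non-critical node, $N_3=\{5\}$. One computes
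$A^8=A^6$, so we may take $r=6$:
\[
A=\begin{pmatrix}
\eps&0&-1&-2&\eps\\
0&\eps&\eps&\eps&\eps\\
\eps&\eps&\eps&0&\eps\\
\eps&\eps&0&\eps&-1\\
-1&\eps&\eps&\eps&\eps
\end{pmatrix},\qquad
A^6=\begin{pmatrix}
\mathbf{0}&-4&-2&\mathbf{-1}&-3\\
-4&\mathbf{0}&\mathbf{-1}&-2&\mathbf{-2}\\
-6&\mathbf{-2}&\mathbf{0}&-4&\mathbf{-1}\\
\mathbf{-2}&-6&-4&\mathbf{0}&-5\\
-5&-1&-2&-3&-3
\end{pmatrix}.
\]
The bold entries are the column maxima within rows $1,2$ and within rows
$3,4$. As Proposition~\ref{p:column} asserts, they are given by the first two
rows of the Kleene star of the core matrix:
\[
A^{\Core}=\begin{pmatrix}0&-1&\eps\\ \eps&0&-1\\ -1&\eps&\eps\end{pmatrix},
\qquad
(A^{\Core})^*=\begin{pmatrix}0&-1&-2\\ -2&0&-1\\ -1&-2&0\end{pmatrix}.
\]
The form $f_i$ keeps only the bold entries of row $i$. By
Theorem~\ref{t:main}, $\Attr(A,1)$ is defined by
\begin{align*}
x_1\oplus(x_4-1)&=x_2\oplus(x_3-1)\oplus(x_5-2),\\
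x_3\oplus(x_2-2)\oplus(x_5-1)&=x_4\oplus(x_1-2).
\end{align*}

\begin{thebibliography}{9}

\bibitem{AG}
M.~Akian and S.~Gaubert,
\emph{Spectral theorem for convex monotone homogeneous maps, and ergodic
control}, Nonlinear Anal. \textbf{52} (2003), 637--679; arXiv:math/0110108.

\bibitem{BCOQ}
F.~Baccelli, G.~Cohen, G.~J. Olsder and J.-P. Quadrat,
\emph{Synchronization and Linearity}, Wiley, 1992.

\bibitem{BR}
R.~A. Brualdi and H.~J. Ryser,
\emph{Combinatorial Matrix Theory}, Cambridge University Press, 1991.

\bibitem{But}
P.~Butkovi\v{c},
\emph{Max-linear Systems: Theory and Algorithms}, Springer, 2010.

\bibitem{PS}
J.~Plavka and S.~Sergeev,
\emph{Reachability of eigenspaces for interval circulant matrices in
max-algebra}, arXiv:1612.05040.

\bibitem{Ser}
S.~Sergeev,
\emph{Cyclic classes and attraction cones in max algebra},
arXiv:0903.3960, March 2009.

\bibitem{Ser-11}
S.~Sergeev,
\emph{Max-algebraic attraction cones of nonnegative irreducible matrices},
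Linear Algebra Appl. \textbf{435} (2011), 1736--1757.

\bibitem{SS}
S.~Sergeev and H.~Schneider,
\emph{CSR expansions of matrix powers in max algebra},
Trans. Amer. Math. Soc. \textbf{364} (2012), 5969--5994; arXiv:0912.2534.

\bibitem{SSB}
S.~Sergeev, H.~Schneider and P.~Butkovi\v{c},
\emph{On visualization scaling, subeigenvectors and Kleene stars in max
algebra}, Linear Algebra Appl. \textbf{431} (2009), 2395--2406.

\end{thebibliography}

\end{document}
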